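\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\sH}{\mathsf H}

\begin{document}
\title{Realization of unitary braided fusion categories by gapped spin systems via relative tensor products}
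\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In [arXiv:2307.13822], Henriques, Penneys and Tener turned structures enriched over a Drinfeld center $Z(\mathcal C)$ into ordinary ones by gluing them to $\mathcal C$. In a different direction, Ogata attached a braided tensor category of anyons to gapped ground states of planar spin systems, and Bols and Kj\ae r showed that every Drinfeld center arises in this way.

By a construction on spin systems that resembles this gluing, we prove that every unitary braided fusion category, chiral and degenerate ones included, is the anyon theory of a gapped ground state on $\mathbb Z^2$ satisfying Haag duality. The Hamiltonian is a frustration-free sum of projections supported on unit squares. The on-site dimensions are finite but not uniformly bounded. A second model has constant on-site dimension and terms of unbounded range.
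\end{abstract}

\tableofcontents

\section{Introduction}

Let $\omega$ be a pure state of a quantum spin system on $\bbZ^2$. A representation of the observables is called a \emph{sector}, or an \emph{anyon}, if outside any cone it is unitarily equivalent to the GNS representation of $\omega$. When $\omega$ satisfies Haag duality, the sectors can be fused and braided \cite{Naa11,Oga22}. This gives an assignment
\[
\left\{\parbox{4.3cm}{\centering Gapped ground states\\ with Haag duality}\right\}
\;\longrightarrow\;
\left\{\parbox{4.3cm}{\centering Braided\\ $\rm C^*$-tensor categories}\right\}.
\]
It sends the Levin--Wen model of a unitary fusion category $\cC$ to the Drinfeld center $Z(\cC)$ \cite{LW05,BK25,BK26,OPR25}. Whether every anyon theory occurs in a planar lattice system is a long-standing question (see \cite{Kit06,RW18} for background). In operator algebraic terms, it reads:

\begin{problem}\label{problem}
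Let $\cV$ be a unitary braided fusion category. Is there a gapped ground state of a planar spin system, satisfying Haag duality, whose category of sectors is $\cV$?
\end{problem}

To our knowledge, the braided fusion categories which have been shown to be sector categories of spin systems are all Drinfeld centers. The states of \cite{Kit06,Sop23} are expected to realize certain chiral theories. For general $\cV$, the closest result is due to Faurot, Li, Penneys and Sherman \cite{FLPS26}, building on \cite{JNP25}. They obtain $\cV$, up to taking an opposite, from a \emph{braided} spin system. Its local algebras are endomorphism algebras in $\cV$, so it is not a tensor product of sites. We solve Problem~\ref{problem} with ordinary spin systems, in the following form.

\begin{thm}\label{thm:main}
Let $\cV$ be a unitary braided fusion category. There is a spin system on $\bbZ^2$ with finite dimensional sites, and a Hamiltonian whose terms are projections, at most eleven of them acting on any site, such that:
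\begin{enumerate}[label=(\arabic*)]
\item Exactly one state $\omega$ vanishes on all the terms. It is pure, and has spectral gap at least $1/2$.
\item $\omega$ satisfies Haag duality for every cone.
\item Every sector of $\omega$ is a direct sum of irreducible sectors. The finite direct sums form a braided $\rm C^*$-tensor category unitarily equivalent to $\cV$.
\end{enumerate}
Moreover, either one of the following can be arranged:
\begin{enumerate}[label=(\Alph*)]
\item every term is supported on a unit square;
\item all sites have the same dimension.
\end{enumerate}
\end{thm}

The theorem applies to the Fibonacci and Ising categories, and to any unitary modular category, whether or not it comes from a conformal field theory. It also shows that a gap, bounded interactions of finite range, and Haag duality do not by themselves force the braiding to be nondegenerate.

We do not obtain (A) and (B) simultaneously. In (A), the on-site dimension grows with the distance from the origin, with $\log\dim\cH_x\le e^{O(|x|)}$. Site-dependent dimensions are allowed in the theory of phases (see e.g.\ \cite{Sop25}), but we leave open the version of Problem~\ref{problem} with uniform bounds on both the range and the dimension. Our models are not translation invariant, and we make no claim about their stability under perturbations.

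The method resembles that of \cite{HPT23}. There, a $Z(\cC)$-module tensor category $\mathcal M$ is replaced by the ordinary fusion category $\mathcal M\boxtimes_{Z(\cC)}\cC$, and is then recovered in a commutant. The key factorization \cite[Thm.~3.8]{HPT23} is proved by decomposing under the tube algebra. Here we embed $\cV$ in $Z(\cC)$ and let $\cW$ be its centralizer. Our enriched system consists of many gapped chains of $\cW$-anyons, placed on concentric rings. Gluing it along $Z(\cC)$ to the Levin--Wen model of $\cC$ produces an ordinary spin system. A tube algebra decomposition shows that the representations with finitely many excitations are still labelled by $z\in Z(\cC)$. Each chain responds very weakly to an enclosed flux $z$, and does not respond at all if $z$ centralizes $\cW$. With enough chains, any other flux can be detected arbitrarily far away, so its representation is not a sector. What remains is the double centralizer of $\cV$, which is $\cV$.

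That proliferating $\cW$-anyons leaves behind their centralizer is familiar from mixed-state topological order \cite{EC25,SP25}. Our gap estimate uses the method of \cite{FNW92}. The algebras $\End(b^I)$ below are the boundary algebras of \cite{JNPW23}, and our treatment of fusion and braiding is modelled on Gui's categorical extensions \cite{Gui21}.

\section{Background}

\subsection{Spin systems and their sectors}\label{sec:sectors}

A spin system assigns a finite dimensional Hilbert space $\cH_x$ to each $x\in\bbZ^2$. For a subset $\Lambda$ of the plane, $\fA(\Lambda)$ is the $\rm C^*$-tensor product of the $B(\cH_x)$ with $x\in\Lambda$, and $\fA:=\fA(\bbZ^2)$. For finite $U$ we put $\cH_U:=\bigotimes_{x\in U}\cH_x$. A \emph{cone} is an open angular region with arbitrary apex and opening angle in $(0,2\pi)$. All Hilbert spaces are separable. A state $\omega$ has \emph{spectral gap at least $\gamma$} for a Hamiltonian $\sH$ if
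\[
\omega(a^*[\sH,a])\ge\gamma\big(\omega(a^*a)-|\omega(a)|^2\big)\qquad\text{for all local }a.
\]

\begin{defn}
Let $\omega$ be a pure state with GNS representation $\pi$, and put $R(\Lambda):=\pi(\fA(\Lambda))''$. The state satisfies \emph{Haag duality} if $R(\Lambda^c)'=R(\Lambda)$ for every cone $\Lambda$. A \emph{sector} is a representation $\sigma$ of $\fA$ with $\sigma|_{\fA(\Lambda^c)}\cong\pi|_{\fA(\Lambda^c)}$ for every cone $\Lambda$.
\end{defn}

We recall the braided tensor structure from \cite{Oga22,BBC24}. It is built from the algebras $R(\Lambda)$ and does not involve the on-site dimensions. Fix a cone $\Lambda_0$, and a \emph{base direction} outside the closure of its set of directions. Every sector is equivalent to one which is \emph{localized} in $\Lambda_0$, i.e., equal to $\pi$ on $\fA(\Lambda_0^c)$. A localized sector induces a normal endomorphism $\rho$ of $R(\Lambda_0)$. The tensor product is composition, and the tensor product of morphisms $x:\rho\to\rho'$ and $y:\sigma\to\sigma'$ is $x\rho(y)$.

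Order the directions clockwise, starting from the base direction. The braiding $\rho\sigma\to\sigma\rho$ is the natural family which is the identity whenever $\rho$ and $\sigma$ are localized in disjoint subcones of $\Lambda_0$, with that of $\sigma$ coming first. The opposite convention reverses the braiding, which does not affect Theorem~\ref{thm:main}.

\subsection{String-nets with tails}\label{sec:stringnets}

Let $\cC$ be a strict unitary fusion category with its canonical spherical structure, and let $b:=\bigoplus_{c\in\Irr(\cC)}c$. Consider a graph on the oriented sphere. Each edge is oriented and cut into two \emph{legs}, labelled $b$ and $\overline b$; we write $b$ for both. Each vertex also carries an object $X\in Z(\cC)$, called its \emph{tail}. A vertex with $k$ legs is assigned the Hilbert space
\[
\cC(1\to X\otimes b^{k}),\qquad \langle f,g\rangle:=f^*g.
\]
We use the graphical calculus for module tensor categories \cite{HPT16}. Strings of $\cC$ lie on the sphere. Tails are ribbons in a collar above it, and they pass over strings using their half-braidings $X\otimes c\to c\otimes X$. They end at framed points on the top of the collar, which we call the \emph{ceiling}. Changing the first leg, or moving the ends of the tails, changes the presentation of the above space by a unitary.

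Let $\varepsilon:=\sum_c\sqrt{d_c}\,\ev_c:\overline b\otimes b\to1$. Contracting an edge between distinct vertices with $\varepsilon$ is a coisometry, by semisimplicity. Contracting a loop which bounds a face with $\dim(\cC)^{-1/2}\varepsilon$ is also a coisometry, because $\varepsilon\varepsilon^*=\dim(\cC)$.

Call a union $U$ of vertices, edges and faces a \emph{disc} if it is a contractible subcomplex. Contracting all of its edges gives a coisometry $\ev_U$ onto the space of a single vertex, whose tail is the product of the tails in $U$. Up to the factor $\dim(\cC)^{-1/2}$ for each face, $\ev_U$ evaluates the diagram drawn on $U$. So it can be computed in stages, in any order. For an edge $e$ and a plaquette $p$, the Levin--Wen projections are $A_e:=\ev_e^*\ev_e$ and $B_p:=\ev_p^*\ev_p$.

We use the following standard results. Parts (1) and (2) are from \cite{LW05,KKR10,Kir11,Kon14}; see \cite{CGHP23,GHK24} for models with central tails. Part (3) says that the tube algebra is semisimple, with irreducible representations $\cC(z\to b)$ for $z\in\Irr(Z(\cC))$ \cite{Izu00,Mug03a}.

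\begin{thm}\label{thm:LW}
\begin{enumerate}[label=(\arabic*)]
\item The projections $A_e,B_p$ commute. The operator $B_p$ imposes $A_e$ on the edges of $p$ and inserts the loop $\dim(\cC)^{-1}\sum_c d_c\,c$ along its boundary. For a disc $U$, the projection $\ev_U^*\ev_U$ is the product of the $A_e$ and $B_p$ in $U$.
\item For an annulus without tails, the common range of its $A_e$ and $B_p$ maps isomorphically onto the skein module of the annulus.
\item Choose one of the two holes of the annulus, with $k$ legs. An element of the skein module is zero if it evaluates to zero whenever this hole is filled by a vector in $\cC(1\to z\otimes b^k)$ with $z\in\Irr(Z(\cC))$.
\end{enumerate}
\end{thm}

A $Z(\cC)$-diagram $f$ drawn on the ceiling above a disc $U$ defines a \emph{stacking operator} $\ev_U^*f\ev_U$, which is allowed to change the tails. Stacking operators preserve the labels of all legs and do not touch the sphere, so they intertwine all the $A_e$ and $B_p$. They intertwine evaluation on any larger disc. The adjoint of a stacking operator is again one, so they also intertwine the adjoint of evaluation. Stacking operators on disjoint parts of the ceiling commute.

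\begin{lem}\label{lem:Yoneda}
\begin{enumerate}[label=(\arabic*)]
\item Suppose $q\in\cC$ contains every simple object. The linear maps $\cC(1\to r\otimes q)\to\cC(1\to r'\otimes q)$ which commute with $\End(q)$ are identified isometrically with $\cC(r\to r')$.
\item Let $z,z'\in Z(\cC)$ and $k\ge2$. A linear map $\cC(1\to z\otimes b^k)\to\cC(1\to z'\otimes b^k)$ which commutes with $\End(b^k)$ for every choice of first leg is induced by a unique morphism in $Z(\cC)(z\to z')$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from $\cC(1\to r\otimes q)\cong\bigoplus_c\cC(c\to r)\otimes\cC(\overline c\to q)$. For (2), apply (1) to two consecutive choices of first leg. We get $f,f'\in\cC(z\to z')$ such that the half-braidings with $b$ carry $f\otimes1_b$ to $1_b\otimes f'$. The summand $1\subset b$ gives $f=f'$, so $f$ commutes with the half-braidings.
\end{proof}

\section{Gluing anyon chains to a string-net}

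Fix a unitary fusion category $\cC$ and a fusion subcategory $\cV\subset Z(\cC)$. Every unitary braided fusion category occurs in this way, by taking $\cC=\cV$. Let $\cW$ be the centralizer of $\cV$. Since $Z(\cC)$ is modular \cite{Mug03a}, $\cV$ is the centralizer of $\cW$ \cite[Thm.~3.2]{Mug03b}.

Put $Y:=\bigoplus_{w\in\Irr(\cW)}w$ and $d:=d_Y$. A $Y$-loop around a simple strand $z\in Z(\cC)$ equals the scalar
\[
\lambda_z=\sum_{w\in\Irr(\cW)}d_z^{-1}\tr(\beta_{z,w}\beta_{w,z}).
\]
This is real, as $\Irr(\cW)$ is closed under duals. The summand indexed by $w$ has modulus at most $d_w$, and equals $d_w$ exactly when the double braiding is trivial. The summand $w=1$ equals $1$. Hence
\begin{equation}\label{eq:lambda}
\lambda_z=d\ \text{ if }z\in\cV,\qquad\qquad\lambda_z^2<d^2\ \text{ if }z\notin\cV.
\end{equation}
We also put $\lambda_z:=d$ for non-simple $z\in\cV$.

\subsection{The Hamiltonian}

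Let $D_n:=\{x\in\bbZ^2:\|x\|_\infty\le n\}$, and let $C_n:=D_n\setminus D_{n-1}$ be the $n$th \emph{ring}. For each $n\ge1$, choose an integer $N_n\ge1$ and a set $M_n\subset C_n$ of \emph{marked} sites which contains the four sites on the axes. Put $\ell_n:=|M_n|$. The arcs of $C_n$ between consecutive marked sites are called \emph{links}.

\begin{construction}\label{con:model}
A marked site $x\in C_n$ has tail $X_x:=(\overline Y\otimes Y)^{\otimes N_n}$. All other sites have tail $1$. We set
\[
\cH_x:=\bbC^{k_x}\otimes\cC(1\to X_x\otimes b^4),\qquad k_x\ge2.
\]
The second factor is $\bigoplus_{w}\cW(w\to X_x)\otimes\cC(1\to w\otimes b^4)$, a morphism space in the ladder model for the relative tensor product \cite[\S3.1]{HPT23}. The first factor is a \emph{spectator} with a distinguished unit vector $|0\rangle$, and is usually suppressed.

Draw $N_n$ disjoint concentric circles, called \emph{tracks}, on the ceiling above $C_n$. The $j$th factor $\overline Y\otimes Y$ of $X_x$ ends at two consecutive points of the $j$th track. On this track, let $E^j_x$ be the Jones projection on the two strands of $x$. For a link $l$ from $x$ to $x'$, let $J^j_l$ be the stacking operator over $l$ given by the Jones projection on the strand $Y$ of $x$ and the strand $\overline Y$ of $x'$. Define
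\[
F^j_x:=1+\tfrac1{50}E^j_x,\qquad
q^j_l:=\text{range projection of }F^j_xF^j_{x'}J^j_l,\qquad
Q_l:=\prod_{j=1}^{N_n}q^j_l.
\]
The \emph{terms} of the Hamiltonian $\sH$ are the projections $1-A_e$, $1-B_p$, $1-Q_l$ and $1-|0\rangle\langle0|_x$. At most $4+4+2+1=11$ of them act on any site.
\end{construction}

The operators $q^j_l$ are stacking operators on the $j$th track. So all terms commute, except possibly $1-Q_l$ and $1-Q_{l'}$ for adjacent links.

Write $\cH^0_U$ for the Hilbert space of $U$ with no tails and no spectators. Let $\Phi_n:\cH^0_{C_n}\to\cH_{C_n}$ stack a normalized cup along every link on every track, then apply all the $F^j_x$, and put the spectators in the state $|0\rangle$. The map $\Phi_0$ only adds a spectator. For a union $U$ of rings, $\Phi_U$ is the tensor product of these maps.

\begin{lem}\label{lem:kernel}
Let $U$ be $D_m$ or $D_m\setminus D_n$. The joint kernel of the terms supported in $U$ is the image under $\Phi_U$ of the common range of the $A_e$ and $B_p$ on $\cH^0_U$.
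\end{lem}
\begin{proof}
Let $F$ be the product of all $F^j_x$ in $U$. It is invertible and commutes with the $A_e$ and $B_p$. The factors at sites other than the ends of $l$ commute with $J^j_l$, so $Q_l$ has the same range as $F\prod_jJ^j_l$. Stacking all the cups is a partial isometry which intertwines the $A_e$ and $B_p$. Its initial projection is the product of the $A_e$ over the edges of the rings, and its final projection is $\prod_{l,j}J^j_l$. The claim follows.
\end{proof}

\subsection{The gap estimate}

For a finite set $G$ of terms, let $\sH_G$ be their sum and let $\Pi_G$ be the projection onto their joint kernel. The point of the next result is that the bound does not depend on the numbers $N_n$.

\begin{prop}\label{prop:gap}
For every finite set $G$ of terms, $\sH_G\ge\frac12(1-\Pi_G)$.
\end{prop}
\begin{proof}
Let $l,l'$ be adjacent links. We claim that
\begin{equation}\label{eq:angle}
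\|Q_lQ_{l'}-Q_l\wedge Q_{l'}\|\le\tfrac14.
\end{equation}
Both operators vanish off the common range of the $A_e$ with $e\subset l\cup l'$, so we work on that range.

Fix a track $j$, and let $F$ be the product of the $F^j_x$ at the three ends of $l$ and $l'$. Then $1\le F\le1+\tau$ with $\tau=(51/50)^3-1<1/12$. For any subspace $K$, the projections onto $K$ and $FK$ differ in norm by at most $\tau$, since $\|F^{\pm1}-1\|\le\tau$. The projections $q^j_l$, $q^j_{l'}$ and $m_j:=q^j_l\wedge q^j_{l'}$ have the same ranges as $FJ^j_l$, $FJ^j_{l'}$ and $FJ^j_lJ^j_{l'}$, and $J^j_l$ commutes with $J^j_{l'}$. Therefore $\|q^j_lq^j_{l'}-m_j\|\le3\tau<1/4$.

The projections $m_j$ commute with each other and with all $q^i_l,q^i_{l'}$, and $Q_l\wedge Q_{l'}=\prod_jm_j$. On a joint eigenspace where all $m_j$ equal $1$, we have $Q_lQ_{l'}=1$. On a joint eigenspace where some $m_j$ equals $0$, we have $\|Q_lQ_{l'}\|\le\|q^j_lq^j_{l'}\|\le1/4$. This proves \eqref{eq:angle}.

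For two projections $Q,Q'$ with complements $h,h'$, one has $hh'+h'h\ge-\|QQ'-Q\wedge Q'\|(h+h')$ \cite[Lem.~6.3]{FNW92}. Each link is adjacent to two others, and products of commuting terms are positive. Thus $\sH_G^2\ge(1-2\cdot\frac14)\sH_G$, so $\sH_G$ has no spectrum in $(0,\frac12)$.
\end{proof}

\subsection{The representations with finitely many excitations}

Close up $D_n$ to a graph on the sphere by attaching its $8n+4$ outgoing edges to a new vertex $\infty$ with tail $z$. The Hilbert space of this vertex is
\[
S_n(z):=\cC(1\to z\otimes b^{8n+4}).
\]
Here $z$ is either a simple object of $Z(\cC)$ or a nonzero object of $\cV$. The ring $C_n$, the vertex $\infty$ and the faces between them form a disc, whose evaluation map we denote by $\ev$. Stacking intertwines $\ev^*$, so
\begin{equation}\label{eq:phi}
(\Phi_n\otimes1)\circ\ev^*=\ev^*\circ\,\phi^z_n\;:\;S_{n-1}(z)\to\cH_{C_n}\otimes S_n(z).
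\end{equation}
On the right, $\phi^z_n\in Z(\cC)(z\to X_{C_n}\otimes z)$ is the diagram of cups and $F^j_x$'s drawn around the strand $z$, and $X_{C_n}$ is the product of the tails on $C_n$. With $s:=(51/50)^2-1$ and $u:=s/d^2$, define
\[
\Xi_\ell(\lambda):=(1+u)^\ell+(\lambda^2-1)u^\ell,\qquad
\mu_\ell(\lambda):=\frac{1+s}{d^2}\cdot\frac{\Xi_{\ell-1}(\lambda)}{\Xi_\ell(\lambda)}.
\]

\begin{lem}\label{lem:V}
Let $V^z_n$ be the map \eqref{eq:phi} divided by $\Xi_{\ell_n}(\lambda_z)^{N_n/2}$. For a marked site $x\in C_n$ and a set $\Theta$ of tracks,
\[
(V^z_n)^*\Big(\prod_{j\in\Theta}E^j_x\Big)V^z_n=\mu_{\ell_n}(\lambda_z)^{|\Theta|}.
\]
In particular, $V^z_n$ is an isometry.
\end{lem}
\begin{proof}
As $\ev$ is a coisometry, we only need to evaluate a closed Temperley--Lieb diagram on each track, starting with the track nearest to $z$. Place $\prod_{y\in\Sigma}E_y$ between the normalized cups and their adjoints, where $\Sigma\subset M_n$. If $\Sigma\ne M_n$, all loops are contractible and the value is $d^{-2|\Sigma|}$. If $\Sigma=M_n$, there are two loops, both encircling $z$, and the value is $d^{-2\ell_n}\lambda_z^2$. Now expand $F_y^2=1+sE_y$ and use $F_xE_xF_x=(1+s)E_x$. A track outside $\Theta$ contributes $\Xi_{\ell_n}(\lambda_z)$, and a track in $\Theta$ contributes $(1+s)d^{-2}\,\Xi_{\ell_n-1}(\lambda_z)$.
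\end{proof}

A direct computation gives
\[
\mu_\ell(d)-\mu_\ell(\lambda)=\frac{1+s}{d^2}\cdot\frac{(d^2-\lambda^2)\,u^{\ell-1}(1+u)^{\ell-1}}{\Xi_\ell(d)\,\Xi_\ell(\lambda)}.
\]
By \eqref{eq:lambda}, there is a constant $0<\kappa<1$ such that $\mu_\ell(d)-\mu_\ell(\lambda_z)\ge\kappa^\ell$ for all $\ell\ge4$ and all simple $z\notin\cV$. From now on we assume
\begin{equation}\label{eq:diverge}
\sum_nN_n\,\kappa^{2\ell_n}=\infty.
\end{equation}

\begin{defn}
Let $L_n(z):=\cH_{D_n}\otimes S_n(z)$, embedded in $L_{n+1}(z)$ by $1\otimes V^z_{n+1}$. Let $H_z$ be the completion of $\bigcup_nL_n(z)$, and let $P_n$ be the projection onto $L_n(z)$. The actions of $\fA(D_n)$ on the first tensor factors define a representation $\pi_z$ of $\fA$ on $H_z$. The maps $V^z_n$ are natural in $z$, so a morphism $f:z\to z'$ induces an intertwiner $f_*:H_z\to H_{z'}$.
\end{defn}

The composite $V^z_m\cdots V^z_{n+1}$ is a multiple of $(\Phi_{D_m\setminus D_n}\otimes1)\ev^*$, where now $\ev$ evaluates the disc formed by $D_m\setminus D_n$ and $\infty$. By Theorem~\ref{thm:LW}(1) and Lemma~\ref{lem:kernel},
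\begin{equation}\label{eq:outside}
\text{every term supported outside $D_n$ annihilates $L_n(z)$.}
\end{equation}

Let $\gamma$ be a path in $C_{n+1}$, and let $I$ be the set of its inward legs, viewed as legs of $S_n(z)$. For $f\in\End(b^I)$, put $\widehat f:=\ev_\gamma^*f\ev_\gamma\in\fA(\gamma)$. Attaching $f$ to uncontracted legs commutes with evaluation, with its adjoint, and with stacking. Hence
\begin{equation}\label{eq:hat}
\widehat f\,V^z_{n+1}=V^z_{n+1}f\qquad\text{for every }z.
\end{equation}
Thus $\pi_z(\widehat f)$ preserves $L_n(z)$ and acts on it as $f$. The path $\gamma$ may be the whole ring with one edge removed, so this covers $\End(b^{8n+4})$ for every choice of first leg.

\begin{prop}\label{prop:ff}
Every intertwiner $\pi_z\to\pi_{z'}$ equals $f_*$ for a unique $f\in Z(\cC)(z\to z')$. In particular, the $\pi_z$ with $z$ simple are irreducible and pairwise inequivalent.
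\end{prop}
\begin{proof}
If $T$ is an intertwiner, then $P_nTP_n$ commutes with $\fA(D_n)$ and with all the $\widehat f$. By Lemma~\ref{lem:Yoneda}(2), it is induced by some $f_n\in Z(\cC)(z\to z')$. Compressing from $L_{n+1}$ to $L_n$ shows that $f_{n+1}=f_n$.
\end{proof}

Let $\Omega\in L_0(1)$ be the unit vector proportional to the adjoint of the functional which contracts the four edges between the origin and $\infty$. Let $\omega$ be the corresponding state. By Proposition~\ref{prop:ff}, $\omega$ is pure with GNS representation $\pi_1$. Evaluation of a closed diagram on the sphere factors through $\ev_{D_m}$, followed by a nondegenerate pairing with $S_m(1)$. So, by Lemma~\ref{lem:kernel}, the joint kernel of the terms supported in $D_m$ is
\begin{equation}\label{eq:disc}
\big\{(1\otimes\langle\zeta|)\,V^1_m\cdots V^1_1\,\Omega\;:\;\zeta\in S_m(1)\big\}.
\end{equation}
In particular, $\omega$ vanishes on all terms.

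\begin{prop}\label{prop:tube}
A state $\psi$ which vanishes on all terms supported outside $D_n$ is given by a density matrix on the subspace $\bigoplus_zL_n(z)$ of $\bigoplus_zH_z$, where $z$ runs over $\Irr(Z(\cC))$. If $\psi$ vanishes on all terms, then $\psi=\omega$.
\end{prop}
\begin{proof}
Fix $m\ge n+2$ and let $U=D_m\setminus D_n$. Suppose $\theta\in\cH^0_U$ lies in the common range of the $A_e$ and $B_p$, and is orthogonal to all vectors $(1\otimes\langle\zeta|)\ev^*\sigma$ with $z$ simple, $\zeta\in S_m(z)$ and $\sigma\in S_n(z)$. Then $\ev(\theta\otimes\zeta)=0$ for all such $\zeta$, so $\theta=0$ by Theorem~\ref{thm:LW}(2,3). These vectors therefore span the common range. By Lemma~\ref{lem:kernel}, the restriction of $\psi$ to $D_m$ is a mixture of vectors
\[
\theta=\sum_{z,i}(1\otimes\langle\zeta_{z,i}|)\,V^z_m\,\eta_{z,i},\qquad
\zeta_{z,i}\in S_m(z),\quad\eta_{z,i}\in L_n(z)\subset L_{m-1}(z).
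\]
By \eqref{eq:hat}, the operator
\[
(V^z_m)^*\big(1\otimes|\zeta_{z,i}\rangle\langle\zeta_{z',i'}|\big)V^{z'}_m\;:\;S_{m-1}(z')\to S_{m-1}(z)
\]
satisfies the hypothesis of Lemma~\ref{lem:Yoneda}(2). So it is zero for $z\ne z'$, and is a scalar $c^z_{ii'}$ for $z=z'$. Each matrix $(c^z_{ii'})$ is positive semidefinite, and
\[
\langle\theta,a\theta\rangle=\sum_{z,i,i'}c^z_{ii'}\,\langle\eta_{z,i},\pi_z(a)\eta_{z,i'}\rangle\qquad\text{for }a\in\fA(D_{m-1}).
\]
Thus $\psi$ agrees on $\fA(D_{m-1})$ with a density matrix on the finite dimensional space $\bigoplus_zL_n(z)$. A limit point as $m\to\infty$ proves the first claim. For the second, run the same argument with \eqref{eq:disc}, where $\Omega$ is the only vector $\eta$ that occurs.
\end{proof}

\begin{cor}\label{cor:gap}
The state $\omega$ has spectral gap at least $1/2$.
\end{cor}
\begin{proof}
As $G$ increases, $\pi_1(\Pi_G)$ decreases to the projection onto the vectors killed by all terms. This space is $\bbC\Omega$, by Proposition~\ref{prop:tube} and irreducibility. For local $a$ and large $G$, we have $\omega(a^*[\sH,a])=\omega(a^*\sH_Ga)$. Now apply Proposition~\ref{prop:gap}.
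\end{proof}

\subsection{Haag duality}

Let $\Lambda$ be a cone or the complement of a cone, and take a base direction outside the closure of its directions. In what follows, $n$ is large, depending on $\Lambda$. Then $C_n\cap\Lambda$ and $C_n\setminus\Lambda$ are arcs, and each is joined by an edge to the corresponding arc of $C_{n+1}$. The inward legs of $C_{n+1}\cap\Lambda$ form a nonempty proper interval $I_n$ of legs of $S_n(z)$. For $z,z'\in\cV$, set
\[
\cF^\Lambda_n(z\to z'):=\fA(D_n\cap\Lambda)\otimes\cC(z\otimes b^{I_n}\to z'\otimes b^{I_n}).
\]
Reading the legs clockwise from the base direction, write $S_n(z)=\cC(1\to z\otimes b^K\otimes b^{I_n}\otimes b^{K'})$. An element $t\in\cF^\Lambda_n(z\to z')$ acts as a map $L_n(z)\to L_n(z')$: move $z$ over $b^K$ by its half-braiding, apply $t$, and move $z'$ back. This action is isometric by Lemma~\ref{lem:Yoneda}(1). For $w\in\cV$ we also have $1_w\otimes t\in\cF^\Lambda_n(w\otimes z\to w\otimes z')$. When $z=z'=1$, the action of $1_w\otimes t$ does not depend on the base direction.

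Let $\cX_\Lambda(z\to z')$ be the space of bounded maps $H_z\to H_{z'}$ which intertwine the actions of $\fA(\Lambda^c)$.

\begin{lem}\label{lem:compress}
If $T\in\cX_\Lambda(z\to z')$, then $T_n:=P_nTP_n$ lies in $\cF^\Lambda_n(z\to z')$.
\end{lem}
\begin{proof}
The operator $T_n$ commutes with $\fA(D_n\setminus\Lambda)$. By \eqref{eq:hat} for the arc $C_{n+1}\setminus\Lambda$, it also commutes with $\End(b^{K'}\otimes b^K)$. Apply Lemma~\ref{lem:Yoneda}(1).
\end{proof}

\begin{thm}\label{thm:Haag}
The state $\omega$ satisfies Haag duality.
\end{thm}
\begin{proof}
Let $T\in R(\Lambda^c)'=\cX_\Lambda(1\to1)$. Apply $f\mapsto\widehat f$, for the arc $C_{n+1}\cap\Lambda$, to the second tensor factor of $T_n$. We get $\widehat T_n\in\fA(\Lambda)$ with $\|\widehat T_n\|\le\|T\|$ and $\pi_1(\widehat T_n)\eta=P_nT\eta$ for all $\eta\in L_n(1)$. Hence $\pi_1(\widehat T_n)\to T$ strongly, and $T\in R(\Lambda)$. The reverse inclusion is locality.
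\end{proof}

\section{Classification of the sectors}

\subsection{From objects of \texorpdfstring{$\cV$}{V} to sectors}

The next lemma is where we use that $\cV$ centralizes $\cW$.

\begin{lem}\label{lem:E}
For $z,z'\in\cV$, there is a linear map $\bbE:\cF^\Lambda_{n+1}(z\to z')\to\cF^\Lambda_n(z\to z')$ such that
\[
P_n(1_w\otimes t)P_n=1_w\otimes\bbE(t)\qquad\text{for all }w\in\cV.
\]
\end{lem}
\begin{proof}
Let $\gamma:=C_{n+1}\cap\Lambda$ and $\gamma':=C_{n+1}\setminus\Lambda$. The factor $\fA(D_n\cap\Lambda)$ is unaffected by the compression. So we may assume that $t=y\otimes g$, with $y\in\fA(\gamma)$ and $g\in\cC(z\otimes b^{I_{n+1}}\to z'\otimes b^{I_{n+1}})$. By \eqref{eq:phi}, the compression is a constant independent of $w$ times
\[
(\phi^{w\otimes z'}_{n+1})^*\circ\big[\ev\circ(y\otimes1_w\otimes g)\circ\ev^*\big]\circ\phi^{w\otimes z}_{n+1}.
\]

Write $\ev=\ev_2\ev_1$, where $\ev_1$ contracts $\gamma'$ together with one edge from $\gamma'$ to $\infty$ whose leg is not in $I_{n+1}$. Neither $y$ nor $g$ acts on the legs that it contracts. So $\ev_1$ moves past them and cancels against $\ev_1^*$. The Hilbert space of the merged vertex can be presented as
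\[
\cC(1\to q\otimes z\otimes b^k),\qquad q:=w\otimes b^{I'}\otimes X_{\gamma'}.
\]
Here $I'$ is the set of inward legs of $\gamma'$, and $b^k$ collects the remaining legs. In this presentation, $g$ acts only on $z\otimes b^k$.

The remaining contraction
\[
\ev_2:\cH_\gamma\otimes\cC(1\to q\otimes z\otimes b^k)\to\cC(1\to q\otimes z\otimes X_\gamma\otimes b^{I_n})
\]
makes sense for every $q\in\cC$, and is natural in $q$. The same is true of its adjoint, of $y$, and of $g$. By the Yoneda lemma, the operator in square brackets is $1_q\otimes g'$ for a morphism
\[
g'\in\cC(z\otimes X_\gamma\otimes b^{I_n}\to z'\otimes X_\gamma\otimes b^{I_n})
\]
which does not depend on $q$, and hence not on $w$.

Finally, $w$, $z$ and $z'$ braid trivially with $\cW$, so the two diagrams $\phi_{n+1}$ can be unlinked from them. Both then insert the same morphism $\phi^1_{n+1}\in\cW(1\to X_{\gamma'}\otimes X_\gamma)$. Composing $g'$ with this morphism and its adjoint gives an element of $\cC(z\otimes b^{I_n}\to z'\otimes b^{I_n})$ which is independent of $w$.
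\end{proof}

\begin{prop}\label{prop:sector}
For every nonzero $w\in\cV$, the representation $\pi_w$ is a sector of $\omega$.
\end{prop}
\begin{proof}
Let $\Gamma$ be the complement of a cone, and let $n$ be large. Iterate Lemma~\ref{lem:E} for the region $\Gamma$, with $z=z'=1$. For each $a\in\fA(\Gamma)$ we obtain $a_n\in\cF^\Gamma_n(1\to1)$ such that $P_n\pi_w(a)P_n=1_w\otimes a_n$ for all $w\in\cV$.

The finite dimensional $\rm C^*$-algebra $\cF^\Gamma_n(1\to1)$ acts faithfully on both $L_n(w)$ and $L_n(1)$. So a vector state from either of these spaces, restricted to $\fA(\Gamma)$, is a finite mixture of vector states from the other. Thus $\pi_w$ and $\pi_1$ are quasi-equivalent on $\fA(\Gamma)$. Both restrictions have infinite multiplicity, because the spectators outside $\Gamma$ form an infinite dimensional tensor factor on which $\fA(\Gamma)$ acts trivially. Hence they are unitarily equivalent.
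\end{proof}

\subsection{From sectors to objects of \texorpdfstring{$\cV$}{V}}

Let $\Gamma_\pm$ be the closed upper and lower half-planes. Both are complements of cones, and every term is supported in at least one of them.

\begin{lem}\label{lem:sum}
Every sector $\sigma$ is a direct sum of representations $\pi_z$ with $z\in\Irr(Z(\cC))$.
\end{lem}
\begin{proof}
In the representation $\sigma$, let $\Pi^\pm_n$ be the projection onto the joint kernel of the terms supported in $\Gamma_\pm\setminus D_n$. By \eqref{eq:outside}, the corresponding projections in $\pi_1$ increase to $1$. Since $\sigma\cong\pi_1$ on $\fA(\Gamma_\pm)$, we have $\Pi^\pm_n\to1$. We claim that $\Pi^+_n\wedge\Pi^-_n\to1$ as well.

We use the detectability lemma \cite{AAV16}. It concerns a finite set $G$ of projections, each commuting with all but $g$ of the others, such that $\sH_G\ge\gamma(1-\Pi_G)$. It states that the product $\Delta$ of their complements, in any order, satisfies $\|\Delta(1-\Pi_G)\|^2\le(1+\gamma/g^2)^{-1}$. For our terms, $g=2$ and $\gamma=1/2$, so the bound is $8/9$.

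Suppose $\|(1-\Pi^\pm_n)\xi\|\le\epsilon$ for both signs, and let $G$ be a finite set of terms supported outside $D_n$. Order them so that $\Delta=\Delta_+\Delta_-$, where $\Delta_\pm$ only involves terms supported in $\Gamma_\pm$. The contraction $\Delta_\pm$ fixes the range of $\Pi^\pm_n$, so $\|\Delta\xi-\xi\|\le4\epsilon$. With $\xi^\perp:=(1-\Pi_G)\xi$, we have $\Delta\xi-\xi=\Delta\xi^\perp-\xi^\perp$. Therefore
\[
\big(1-\sqrt{8/9}\big)\,\|\xi^\perp\|\le4\epsilon.
\]
This bound is uniform in $G$, which proves the claim.

So the vectors annihilated by all terms outside some $D_n$ are dense. By Proposition~\ref{prop:tube}, their states are normal for $\bigoplus_z\pi_z$. As the $\pi_z$ are irreducible, $\sigma$ is a direct sum of copies of them.
\end{proof}

\begin{prop}\label{prop:complete}
Every sector is a direct sum of representations $\pi_z$ with $z\in\Irr(\cV)$.
\end{prop}
\begin{proof}
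Fix a simple object $z\notin\cV$. By Lemma~\ref{lem:sum}, it is enough to show that no sector contains $\pi_z$. Consider the commuting projections $E^j_n:=E^j_{(n,0)}\in\fA(\Gamma_+)$. By Lemma~\ref{lem:V}, in any unit vector of $L_m(z)$, those with $n>m$ are independent Bernoulli variables with means $\mu_{\ell_n}(\lambda_z)$. The same holds in $L_m(1)$, with means $\mu_{\ell_n}(d)$.

Put $\delta_n:=\mu_{\ell_n}(\lambda_z)-\mu_{\ell_n}(d)$. By \eqref{eq:diverge}, for each $k$ there is a $k'$ such that $v_k:=\sum_{n=k}^{k'}N_n\delta_n^2\ge k$. Define
\[
O_k:=\frac1{v_k}\sum_{n=k}^{k'}\sum_{j=1}^{N_n}\delta_n\big(E^j_n-\mu_{\ell_n}(d)\big).
\]
For $k>m$, this observable has mean $0$ in unit vectors of $L_m(1)$, and mean $1$ in unit vectors of $L_m(z)$. In both cases its variance is at most $1/(4k)$. Let $r_k\in\fA(\Gamma_+)$ be its spectral projection for $(\frac12,\infty)$. By Chebyshev's inequality, $\pi_1(r_k)\to0$ and $\pi_z(r_k)\to1$ strongly. A sector $\sigma$ is equivalent to $\pi_1$ on $\fA(\Gamma_+)$, so $\sigma(r_k)\to0$. Hence $\sigma$ does not contain $\pi_z$.
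\end{proof}

\subsection{Tensor product and braiding}

Fix $\Lambda_0$ and the base direction as in \S\ref{sec:sectors}. Let $\Lambda\subset\Lambda_0$ be a cone and let $T\in\cX_\Lambda(z\to z')$. Its compressions satisfy $\bbE(T_{n+1})=T_n$ and $\|T_n\|\le\|T\|$. By Lemma~\ref{lem:E}, for each $w\in\cV$ there is a unique bounded operator
\[
T^w:H_{w\otimes z}\to H_{w\otimes z'}\qquad\text{with}\qquad P_nT^wP_n=1_w\otimes T_n\quad\text{for large }n.
\]
It is the $*$-strong limit of these compressions, and it does not change if $\Lambda$ is enlarged within $\Lambda_0$.

\begin{lem}\label{lem:module}
\begin{enumerate}[label=(\arabic*)]
\item $T\mapsto T^w$ is a normal dagger functor $\cX_\Lambda\to\cX_\Lambda$. It is natural in $w$, and satisfies $(T^w)^v=T^{v\otimes w}$ and $(f_*)^w=(1_w\otimes f)_*$. For $a\in\fA(\Lambda)$, we have $\pi_1(a)^w=\pi_w(a)$.
\item Let $\Lambda_1,\Lambda_2\subset\Lambda_0$ be disjoint cones, with $\Lambda_1$ coming first. For $S\in\cX_{\Lambda_1}(1\to z)$ and $T\in\cX_{\Lambda_2}(1\to w)$,
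\[
T^zS=(\beta_{w,z})_*\,S^wT.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) A local element of $\fA(\Lambda^c)$ commutes with $1_w\otimes T_n$ for large $n$, hence with $T^w$. For composable $S$ and $T$, strong convergence gives
\[
P_mS^wT^wP_m=\lim_nP_m(1_w\otimes S_nT_n)P_m=1_w\otimes\lim_n\bbE^{\,n-m}(S_nT_n).
\]
The case $w=1$ identifies the last limit with $(ST)_m$, so $S^wT^w=(ST)^w$. Normality holds because each compression of $T^w$ depends normally on $T$. The remaining identities hold for the compressions.

(2) It is enough to prove the identity for $S_n$ and $T_n$. These act on disjoint sets of sites and on disjoint intervals of legs. In $(1_w\otimes S_n)T_n$, the strand $w$ is moved to the left over the legs of $\Lambda_1$ before $S_n$ acts on them. By naturality of its half-braiding, we may instead move $w$ afterwards, at the cost of also passing it over $z$. This extra crossing is $\beta_{w,z}^{-1}$.
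\end{proof}

\begin{thm}\label{thm:braided}
The assignment $z\mapsto\pi_z$ extends to a fully faithful unitary braided tensor functor from $\cV$ to the category of sectors of $\omega$.
\end{thm}
\begin{proof}
Consider pairs $(z,U)$, where $z\in\cV$ is nonzero and $U\in\cX_{\Lambda_0}(1\to z)$ is unitary. Such a $U$ exists by Proposition~\ref{prop:sector}. With the morphisms of $\cV$ and the product
\[
(w,U')\otimes(z,U):=(w\otimes z,\;U^wU'),
\]
these pairs form a strict tensor category by Lemma~\ref{lem:module}(1). Forgetting $U$ is a tensor equivalence onto the nonzero objects of $\cV$.

Send $(z,U)$ to the localized sector $U^*\pi_z(\cdot)U$, and send $f:(z_1,U_1)\to(z_2,U_2)$ to $U_2^*f_*U_1$. This dagger functor is fully faithful by Proposition~\ref{prop:ff}. By Theorem~\ref{thm:Haag}, $R(\Lambda_0)=\cX_{\Lambda_0}(1\to1)$, and the endomorphism associated to $(z,U)$ is $\rho_U(x)=U^*x^zU$. Therefore
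\[
\rho_{U'}\rho_U(x)=U'^*(U^*x^zU)^wU'=(U^wU')^*\,x^{w\otimes z}\,(U^wU').
\]
For $f:(w_1,U_1')\to(w_2,U_2')$ and $g:(z_1,U_1)\to(z_2,U_2)$, naturality in $w$ gives
\[
(U_2'^*f_*U_1')\cdot\rho_{U_1'}(U_2^*g_*U_1)=(U_2^{w_2}U_2')^*\,(f\otimes g)_*\,(U_1^{w_1}U_1').
\]
So the functor is strictly monoidal.

Both braidings are natural, so we may compare them on pairs $(w,T)$ and $(z,S)$, with $S$ and $T$ unitaries as in Lemma~\ref{lem:module}(2). The image of $\beta_{w,z}$ is $(T^zS)^*(\beta_{w,z})_*S^wT=1$. This is the braiding $\rho_T\rho_S\to\rho_S\rho_T$ of \S\ref{sec:sectors}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Construction~\ref{con:model} with $\cC=\cV$. Part (1) follows from Propositions~\ref{prop:ff} and~\ref{prop:tube} and Corollary~\ref{cor:gap}. Part (2) is Theorem~\ref{thm:Haag}. Part (3) follows from Proposition~\ref{prop:complete} and Theorem~\ref{thm:braided}. It remains to choose the parameters so that \eqref{eq:diverge} holds.

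For (A), take $M_n=C_n$, $N_n=\lceil\kappa^{-16n}\rceil$ and $k_x=2$. The links are single edges, so every term is supported on a unit square. For $x\in C_n$, we have $\log\dim\cH_x=O(N_n)$.

For (B), let $M_n$ consist of the four sites on the axes, and take $N_n=1$. The spaces $\cC(1\to X_x\otimes b^4)$ then have at most two different dimensions, and we choose the $k_x$ so that all $\dim\cH_x$ are equal.
\end{proof}

\end{document}
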